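\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\calo}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
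\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:\ }}
\newcommand{\eop}{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Logarithmic forms rule out multiple fibers of
Lagrangian fibrations in codimension one\\[4mm]}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Let $\pi: M\to\CP^n$ be a Lagrangian fibration of a compact
hyperk\"ahler manifold. Kamenova--Verbitsky and Kim--Oguiso--Shinder
showed that multiple fibers of $\pi$ do not occur in codimension 1,
and that $\pi^*\calo(1)$ is primitive. We give an elementary proof.
The Bochner--Kodaira identity expresses the cohomology of a root of
$\pi^*\calo(1)$ through logarithmic forms on $\CP^n$. Linear algebra
then shows that the Euler characteristic of a proper root is $0$ or
$\pm1$, whereas Riemann--Roch gives $n+1$.
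\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Multiple fibers over a divisor}

J.-M. Hwang and K. Oguiso \cite{HO} constructed proper Lagrangian
fibrations over a polydisc which have multiple fibers along a divisor.
On a compact hyperk\"ahler manifold fibered over $\CP^n$ this cannot
happen. For K3 surfaces the fact is classical. In general it was proven
in 2026 by L. Kamenova and M. Verbitsky \cite{KV2} and, independently,
by Y.-J. Kim, K. Oguiso and E. Shinder \cite{KOS}.\footnote{The
covering argument in the earlier preprint \cite{Kim} uses only that the
total space is simply connected. This does not suffice: a rational
elliptic surface can have a multiple fiber.}

Both proofs turn a multiple fiber into a fractional power $L$ of
$\pi^*\calo(1)$, and both contradict the Riemann--Roch formula
$\chi(L)=n+1$. Kamenova and Verbitsky obtain an $L$-valued holomorphic
form and contract it to a section of a twist of $L$. They exclude such
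sections by a case analysis of the multiple divisor and its monodromy.

The proof in \cite{KOS} is the simplest one known to us. It starts by
deforming $M$ to a projective manifold. The sheaves $R^i\pi_*L$ are
shown to be locally free, using Koll\'ar's torsion-freeness theorem, his
decomposition theorem in the derived category, and relative duality.
Koll\'ar's vanishing theorem and the Horrocks criterion split them into
line bundles. An estimate in $K_0(\CP^n)$ gives the contradiction.

The present proof needs none of the steps in the last paragraph. It
works on the given K\"ahler manifold and deals only with global
differential forms. Its analytic input is the Bochner--Kodaira identity,
applied once. The place of the splitting theorem is taken by a short
lemma on exterior algebras (Lemma \ref{exterior}), which is the new
ingredient.

\subsection{Main results}

\begin{definition}
Following \cite{KV2}, a fibration $\pi: M\to\CP^n$ is said to have
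{\bf no multiple fibers in codimension 1} if, away from a subvariety of
codimension at least 2 in $\CP^n$, each fiber has an irreducible
component of multiplicity 1.
\end{definition}

We reprove the two main theorems of \cite{KV2}. Hyperk\"ahler manifolds
are compact and of maximal holonomy, and need not be projective.

\begin{theorem}\label{main}
A Lagrangian fibration $\pi: M\to\CP^n$ of a hyperk\"ahler manifold has
no multiple fibers in codimension 1.
\end{theorem}

\pf Subsection \ref{sub-multiple}. \eop

\begin{theorem}\label{primitive}
For every such fibration, the class
$\kappa:=c_1(\pi^*\calo(1))$ is primitive in $H^2(M,\Z)$.
\end{theorem}

\pf Subsection \ref{sub-primitive}. \eop

Both follow from one statement (Theorem \ref{degree}): a $\Q$-divisor
$\Delta$ on $\CP^n$ with integral pullback has integer degree. Here is
the argument. If the degree is not an integer, we may assume
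$0<\deg\Delta<1$. The cohomology of $L=\calo(\pi^*\Delta)$ is the space
of sections of $\Lambda^*W\otimes N$, where $W$ is a logarithmic
cotangent bundle and $N$ is a line bundle. The dual of
$\Lambda^*W\otimes N$ is generically generated by its sections. Given two
independent cohomology classes, contractions with these sections produce
a section $w$ of $W$ and a section $\xi$ of $W^*$ with $\xi(w)=1$.
Then $w\wedge{}+\iota_\xi$ exchanges the even and the odd cohomology.
Hence $|\chi(L)|\leq1$.

\begin{remark}
Several ideas are borrowed. Combining $\chi(L)=n+1$ with $L$-valued
forms is due to Kamenova and Verbitsky \cite{KV1}, and in \cite{KV2} they
contract such forms with global polyvector fields. Using the positivity
of both $L$ and $L^{-1}\otimes\pi^*\calo(1)$ is central to \cite{KOS},
where the bound $\chi(L)\leq1$ appears for K3 surfaces. Section
\ref{sec-forms} adapts arguments of Enoki, Takegoshi, Koll\'ar and
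Matsushita, with full proofs. The passage from coprime multiplicities to
a component of multiplicity 1 is a known result \cite{KLV,CKV}, to which
both earlier papers also refer. We recall its proof at the end.
\end{remark}

\section{Hyperk\"ahler manifolds}

This section collects standard material; see \cite{Be,Fu,Hu}.

\subsection{The Fujiki and Riemann--Roch formulas}

A {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler
manifold $M$ such that $H^0(\Omega^2_M)$ is spanned by a symplectic form
$\sigma$. Put $\dim_\CC M=2n$. The form $\sigma^n$ trivializes $K_M$, and
$\chi(\calo_M)=n+1$. Since $\pi_1(M)=0$, the first Chern class embeds
$\Pic(M)$ into the torsion-free group $H^2(M,\Z)$.

\begin{theorem}\label{fujiki}
(\cite{Fu}, \cite[1.11]{Hu}) There are a quadratic form $q$ on
$H^2(M,\mathbb R)$, positive on K\"ahler classes, and a constant $c>0$
such that $\int_M\eta^{2n}=c\,q(\eta,\eta)^n$ for all $\eta$. There is
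also a polynomial $P$ such that $\chi(L)=P(q(c_1(L),c_1(L)))$ for all
line bundles $L$ on $M$.
\end{theorem}

\subsection{Lagrangian fibrations}

From now on, $\pi: M\to\CP^n$ is a {\bf Lagrangian fibration}: a
surjective holomorphic map with connected fibers whose smooth fibers are
Lagrangian. The smooth fibers are complex tori, and
$\pi_*\calo_M=\calo_{\CP^n}$. We write $H$ for a hyperplane, $\omega_0$
for the Fubini--Study curvature form of $\calo(1)$, and $L(t)$ for
$L\otimes\pi^*\calo(t)$.

\begin{definition}
A line bundle $L$ on $M$ has {\bf base degree} $\delta\in\Q$ if
$L^{\otimes r}\cong\pi^*\calo(r\delta)$ for some integer $r>0$ with
$r\delta\in\Z$.
\end{definition}

The $r$-th root of the Fubini--Study metric is a metric on such a bundle,
with curvature $\delta\pi^*\omega_0$. Since $\kappa^{2n}=0$, we have
$q(\kappa,\kappa)=0$, and Theorem \ref{fujiki} gives
\begin{equation}\label{chi}
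\chi(L)=\chi(\calo_M)=n+1.
\end{equation}

We need only the following easy case of Matsushita's equidimensionality
theorem \cite{Ma1}.

\begin{claim}\label{divisors}
For each prime divisor $G\subset M$ one has $\dim\pi(G)\geq n-1$.
\end{claim}

\pf
By polarization, $\int_M\eta_1\cdots\eta_{2n}$ is a positive multiple of
the sum of $\prod q(\eta_a,\eta_b)$ over all pairings of the indices. For
a K\"ahler class $\omega$, the numbers $\int[G]\,\omega^{2n-1}$ and
$\int\kappa\,\omega^{2n-1}$ are positive, so $q([G],\omega)>0$ and
$q(\kappa,\omega)>0$. Letting $\omega$ tend to $\kappa$ gives
$q([G],\kappa)\geq0$. Thus $\int_G\kappa^{n-1}\omega^n$ is a sum of
non-negative terms, and the term with
$q([G],\omega)q(\kappa,\omega)^{n-1}$ is positive. Hence
$\pi^*\omega_0^{n-1}$ does not vanish on $G$.
\eop

Suppose that $\pi(G)$ is a divisor, and let $\mu$ be the coefficient of
$G$ in its pullback. At a general point of $G$, the map $G\to\pi(G)$ is a
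submersion. Take any coordinates $y_1,\dots,y_n$ centered at the image of
this point, with $\pi(G)=\{y_1=0\}$. Then $\pi$ is given, in suitable
coordinates $z_1,\dots,z_{2n}$ on $M$, by
\begin{equation}\label{normal}
y_1=z_1^{\mu},\quad y_2=z_2,\quad\dots,\quad y_n=z_n.
\end{equation}

\section{The Bochner--Kodaira identity and its applications}
\label{sec-forms}

\subsection{Differential forms with coefficients in a semipositive bundle}

The next lemma goes back to Enoki \cite{En} and Takegoshi \cite{Ta}. It
is the computation behind the result called the ETMDPS theorem in
\cite{KV2}.

\begin{lemma}\label{enoki}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $p$, and $B$
a Hermitian holomorphic line bundle with semipositive curvature form
$\theta$. Then $u\mapsto[\omega^i\wedge u]$ is an isomorphism
\[
\{u\in H^0(Y,\Omega^{p-i}_Y\otimes B)\ :\ \theta\wedge u=0\}
\ \longrightarrow\ H^i(Y,K_Y\otimes B).
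\]
\end{lemma}

\pf
Each smooth $B$-valued $(p,i)$-form is $\alpha=\omega^i\wedge u$ for a
unique $(p-i,0)$-form $u$, and $*\alpha$ is a non-zero constant multiple
of $u$. For the Chern connection $\nabla$ we have $\nabla^{1,0}\alpha=0$
by type, and $(\nabla^{1,0})^*\alpha=-{*}\bar\partial{*}\alpha$. At a given
point, choose a unitary coframe $e_j$ which diagonalizes $\theta$, with
eigenvalues $\lambda_j\geq0$, and write $u=\sum u_Ie_I$. The
Bochner--Kodaira identity
$\Box_{\bar\partial}=\Box_{\nabla^{1,0}}+[\theta,\Lambda_\omega]$
(\cite[Chapter VII]{De}) gives
\[
\|\bar\partial\alpha\|^2+\|\bar\partial^*\alpha\|^2
=C\|\bar\partial u\|^2
+C'\int_Y\sum_I\Big(\sum_{j\notin I}\lambda_j\Big)|u_I|^2\,\omega^p
\]
with constants $C,C'>0$. The integrand vanishes exactly when
$\lambda_je_j\wedge u=0$ for all $j$, that is, when $\theta\wedge u=0$.
So $\alpha$ is harmonic if and only if $\bar\partial u=0$ and
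$\theta\wedge u=0$.
\eop

\begin{definition}
A section of $\Omega^i_M\otimes L$ is {\bf horizontal} if it lies in
$\pi^*\Omega^i_{\CP^n}\otimes L$ over the regular values of $\pi$.
\end{definition}

\begin{corollary}\label{horizontal}
If $L$ has positive base degree, then $H^i(M,L)$ is isomorphic to the
space of horizontal holomorphic $L$-valued $i$-forms. The class of a form
$\eta$ has a Dolbeault representative which vanishes wherever $\eta$ does.
\end{corollary}

\pf
Apply Lemma \ref{enoki} with $\theta=\delta\pi^*\omega_0$. Write
$u=\iota_v\sigma^n$, where $v$ is a section of $\Lambda^iTM\otimes L$.
The condition $\theta\wedge u=0$ can be tested over the regular values.
There it says that $\pi^*dy_j\wedge u=0$ for all local coordinates $y_j$
on the base, or equivalently $v\in\Lambda^i(\ker d\pi)\otimes L$. Since
the fibers are Lagrangian, the isomorphism $\sigma: TM\to\Omega^1_M$
takes $\ker d\pi$ onto $\pi^*\Omega^1_{\CP^n}$. Let $\eta$ be the image
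of $v$. The representative $\omega^i\wedge u$ depends on $\eta$ pointwise
and linearly.
\eop

\subsection{Logarithmic forms on the base}

\begin{definition}
A $\Q$-divisor $\Delta$ on $\CP^n$ is {\bf admissible} if $\pi^*\Delta$
has integer coefficients. In this case $L_\Delta:=\calo(\pi^*\Delta)$ is
a line bundle of base degree $\deg\Delta$.
\end{definition}

Let $D$ be the union of those components of $\Delta$ whose coefficients
are not integers, and let $\floor\Delta$ be the round-down of $\Delta$.
On $X:=\CP^n\setminus\Sing D$ consider the vector bundles
\[
W:=\Omega^1_X(\log D),\qquad
V_i(\Delta):=\Lambda^iW\otimes\calo(\floor\Delta).
\]
For integral $\Delta$, the following proposition is a global form of
Matsushita's isomorphism $R^i\pi_*\calo_M\cong\Omega^i_{\CP^n}$
\cite{Ma2}. The count of poles is the one familiar from cyclic coverings
\cite[\S3]{EV}.

\begin{proposition}\label{log}
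If $\Delta$ is admissible and $\deg\Delta>0$, then
\[
H^i(M,L_\Delta)\cong H^0(X,V_i(\Delta))\quad\text{for all } i.
\]
\end{proposition}

\pstep
Let $Z\subset\CP^n$ be a hypersurface containing the critical values of
$\pi$ and the support of $\Delta$. The fibers are compact and connected,
so over $\CP^n\setminus Z$ every horizontal form is a pullback. By
Corollary \ref{horizontal} and the Hartogs theorem, $H^i(M,L_\Delta)$ is
therefore the space of holomorphic $i$-forms $\beta$ on
$\CP^n\setminus Z$ such that the poles of $\pi^*\beta$ are bounded by
$\pi^*\Delta$ along each component $G$ of $\pi^{-1}(Z)$.

\step2
By Claim \ref{divisors}, $\pi(G)$ is a component of $Z$, and all
components of $Z$ arise in this way. Let $c$ be the coefficient of
$\pi(G)$ in $\Delta$. In the coordinates \eqref{normal}, with
$I,J\subset\{2,\dots,n\}$, write
\begin{align*}
\beta&=\sum a_I\,dy_I+\sum b_J\,\frac{dy_1}{y_1}\wedge dy_J,\\
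\pi^*\beta&=\sum\pi^*a_I\,dz_I+\mu\sum\pi^*b_J\,\frac{dz_1}{z_1}\wedge dz_J.
\end{align*}
Denote by $\ord$ the order of a Laurent series in $y_1$. The pole of
$\pi^*\beta$ along $G$ has order at most $\mu c$ if and only if
$\mu\ord a_I\geq-\mu c$ and $\mu\ord b_J-1\geq-\mu c$ for all $I,J$.
Since $\mu c$ is an integer, this means
\[
\ord a_I\geq-c,\qquad \ord b_J>-c.
\]
For $c\in\Z$, these inequalities say that $y_1^c\beta$ is holomorphic.
For $c\notin\Z$, they say that $y_1^{\floor c}\beta$ is logarithmic. In
both cases they say that $\beta$ is a holomorphic section of
$V_i(\Delta)$ at a general point of $\pi(G)$. The Hartogs theorem on $X$
finishes the proof.
\eop

The next statement is a version of Koll\'ar's global generation of
higher direct images. As in \cite{Ko}, it comes from an injectivity
theorem, which here is immediate from Lemma \ref{enoki}.

\begin{proposition}\label{generated}
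If $\Delta$ is admissible and $\deg\Delta>n$, then all the bundles
$V_i(\Delta)$ are generated by global sections at a general point
$x\in X$.
\end{proposition}

\pstep
Put $L=L_\Delta$. Choose a general flag
$\{x\}=\CP^0\subset\CP^1\subset\dots\subset\CP^n$, and let
$M_k:=\pi^{-1}(\CP^k)$. It is connected, it is smooth by Bertini's
theorem, and $K_{M_k}=\calo_{M_k}(n-k)$ by adjunction. For $k\geq1$, the
equation $s$ of $M_{k-1}$ in $M_k$ gives an exact sequence
\[
0\to L(-1)|_{M_k}\xrightarrow{\ s\ }L|_{M_k}\to L|_{M_{k-1}}\to0.
\]
Its first two terms are $K_{M_k}\otimes B$ and $K_{M_k}\otimes B(1)$,
where $B=L(k-n-1)|_{M_k}$. Since $\deg\Delta>n$, the curvatures of $B$
and $B(1)$ are both positive multiples of $\pi^*\omega_0$. Lemma
\ref{enoki} identifies the map induced by $s$ on cohomology with
$u\mapsto su$, so this map is injective in every degree. Hence
$H^i(M_k,L)\to H^i(M_{k-1},L)$ is surjective.

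\step2
The fiber $F=M_0$ is an $n$-dimensional torus, and $L|_F$ is trivial
because $x$ is outside the support of $\Delta$. Step 1 and Proposition
\ref{log} give a surjection
\[
H^0(X,V_i(\Delta))\cong H^i(M,L)\longrightarrow
H^i(F,\calo_F)\cong\CC^{\binom ni}.
\]
If $\beta(x)=0$, then $\pi^*\beta$ vanishes at all points of $F$, so
$\beta$ lies in the kernel by Corollary \ref{horizontal}. Therefore
evaluation at $x$ has rank at least $\binom ni$, which is the rank of
$V_i(\Delta)$.
\eop

\section{Sections of exterior algebras}

This section is independent of the previous ones. Step 3 below is the
classical way in which a nowhere vanishing vector field forces an Euler
characteristic to vanish (compare \cite{At}).

\begin{lemma}\label{exterior}
Let $X$ be a connected complex manifold on which all holomorphic
functions are constant. Let $W$ be a vector bundle and $N$ a line bundle
on $X$, and put $V_i=\Lambda^iW\otimes N$. Assume that the duals $V_i^*$
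are all generated by global sections at some point $x$. Then the spaces
$A^i:=H^0(X,V_i)$ are finite-dimensional, and
\[
\Big|\sum_i(-1)^i\dim A^i\Big|\leq1.
\]
\end{lemma}

\pstep
The pairing of a section of $V_i$ with a section of $V_i^*$ is constant.
If $\alpha\in A^i$ vanishes at $x$, all its pairings are zero. Then
$\alpha$ vanishes near $x$, and hence everywhere. So, after trivializing
$N_x$, evaluation embeds $A:=\bigoplus A^i$ into $\Lambda^*W_x$. If
$\dim A\leq1$, we are done. Otherwise choose linearly independent
$\alpha\in A^i$ and $\beta\in A^j$ with $i\geq j$. Note that $i\geq1$,
because $\dim A^0\leq1$.

\step2
Let $S\subset W_x$ be the space of all contractions $\iota_v\alpha(x)$,
for $v\in\Lambda^{i-1}W_x^*$. Then $\alpha(x)\in\Lambda^iS$, so
$\dim S\geq i$. Suppose that $S\wedge\beta(x)=0$. Then $\beta(x)$ is
divisible by the product of a basis of $S$, so $j\geq\dim S$. This forces
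$i=j=\dim S$, and both $\alpha(x)$ and $\beta(x)$ lie on the line
$\Lambda^iS$, contrary to Step 1. Hence there are
$v\in\Lambda^{i-1}W_x^*$ and $v'\in\Lambda^{j+1}W_x^*$ such that
\[
\langle v',\ \iota_v\alpha(x)\wedge\beta(x)\rangle=1.
\]

\step3
Extend $v$ and $v'$ to global sections of $V_{i-1}^*$ and $V_{j+1}^*$,
and set
\[
w:=\iota_v\alpha\in H^0(X,W),\qquad
\xi:=\langle v',\ \cdot\wedge\beta\rangle\in H^0(X,W^*).
\]
In both expressions the factors $N$ and $N^*$ cancel. The function
$\xi(w)$ is constant, so it equals 1. The operator
$\gamma\mapsto w\wedge\gamma+\iota_\xi\gamma$ on $A$ changes the parity
of the degree, and its square is $\xi(w)=1$. Thus the even and odd parts
of $A$ have the same dimension.
\eop

\section{Primitivity and multiple fibers}

\subsection{The degree of an admissible divisor}

\begin{theorem}\label{degree}
Every admissible $\Q$-divisor $\Delta$ on $\CP^n$ has integer degree.
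\end{theorem}

\pf
Suppose not. After adding an integer multiple of $H$, we have
$0<\deg\Delta<1$. The divisor $\Delta':=(n+1)H-\Delta$ is admissible, has
degree greater than $n$, and defines the same $D$, $X$ and $W$. Since
\[
\floor{\Delta'}=(n+1)H-D-\floor\Delta,\qquad
\Lambda^nW\cong\calo(D-(n+1)H),
\]
the wedge product identifies $V_i(\Delta)^*$ with $V_{n-i}(\Delta')$.
These bundles are generated by global sections at a general point
(Proposition \ref{generated}). Holomorphic functions on $X$ are constant,
because $\Sing D$ has codimension at least 2 in $\CP^n$. Now \eqref{chi},
Proposition \ref{log} and Lemma \ref{exterior} give
\[
n+1=\chi(L_\Delta)=\sum_i(-1)^i\dim H^0(X,V_i(\Delta))\leq1,
\]
which is absurd.
\eop

\subsection{Primitivity of $\pi^*\calo(1)$}\label{sub-primitive}

We prove Theorem \ref{primitive}. Let $\kappa$ be divisible by $d\geq1$.
By the Lefschetz $(1,1)$-theorem, $\pi^*\calo(1)\cong L^{\otimes d}$ for a
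line bundle $L$. Since $\chi(L)\neq0$, Corollary \ref{horizontal}
provides a non-zero horizontal $L$-valued form. In affine coordinates on
$\CP^n$, write it as $\sum s_I\,\pi^*dy_I$. The $s_I$ are meromorphic
sections of $L$, holomorphic over the complement of a hypersurface $Z$.

Take $s=s_I\neq0$. For large $r$, the power $s^d$ is a holomorphic section
of $\pi^*\calo(H+rZ)$, so it is the pullback of a rational section $t$ of
$\calo(1)$. The $\Q$-divisor $\frac1d\operatorname{div}(t)$ pulls back to
$\operatorname{div}(s)$. It is therefore admissible, and its degree is
$1/d$. Theorem \ref{degree} gives $d=1$.
\eop

\subsection{Multiple fibers in codimension 1}\label{sub-multiple}

We prove Theorem \ref{main}. Let $D\subset\CP^n$ be a prime divisor of
degree $k$, and write $\pi^*D=\sum\mu_jG_j$ with $G_j$ prime. By Claim
\ref{divisors}, each $G_j$ maps onto $D$.

\step1
We show that $m:=\gcd(\mu_j)$ equals 1. The divisor $\frac1mD$ is
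admissible, so $e:=k/m$ is an integer by Theorem \ref{degree}. We conclude
as in \cite{KV2}. The bundles $\calo(\frac1m\pi^*D)$ and $\pi^*\calo(e)$
have isomorphic $m$-th powers, and $\Pic(M)$ has no torsion, so they are
isomorphic. Hence $\frac1m\pi^*D$ is cut out by the pullback of a non-zero
homogeneous polynomial of degree $e$. This polynomial vanishes on $D$,
so $e\geq k$ and $m=1$.

\step2
It follows that some $\mu_j$ equals 1. This is the equality $\gcd=\min$
for abelian fibrations (\cite[Proposition 4.1]{KLV}, \cite{CKV}), and we
recall the argument. Take coordinates $y_1,\dots,y_n$ centered at a
general point of $D$, with $D=\{y_1=0\}$, and let $T$ be a small disc in
the $y_1$-axis. A Lagrangian fibration of a compact hyperk\"ahler
manifold is projective locally over the base (Campana, \cite{Ca}). So the
generic fiber of $\pi^{-1}(T)\to T$ is a torsor under an abelian variety
over the field $K$ of convergent Laurent series in $y_1$.

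The $z_1$-axis in \eqref{normal} gives a point of this torsor over
$K(y_1^{1/\mu_j})$. Hence its class in the Weil--Ch\^atelet group is
killed by each $\mu_j$, and is zero by Step 1. By projectivity, a
$K$-point extends to a holomorphic section $s: T\to M$, after shrinking
$T$. Then
\[
1=\ord_0s^*\pi^*D=\sum_j\mu_j\ord_0s^*G_j,
\]
so $\mu_j=1$ for some $j$. Put $G=G_j$.

\step3
Let $C\subset M$ be the critical locus of $\pi$. By \eqref{normal} with
$\mu=1$, we have $G\not\subset C$, so $\dim(G\cap C)\leq2n-2$. Outside a
proper subvariety of $D$, the fibers of $G\cap C\to D$ therefore have
dimension less than $n$. All fibers of $G\to D$ have dimension at least
$n$. So, outside that subvariety, each fiber of $\pi$ over $D$ contains a
point where $\pi$ is a submersion, and the component through this point
has multiplicity 1. Applying this to the finitely many divisorial
components $D$ of $\pi(C)$ proves Theorem \ref{main}.
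\eop

\end{document}
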